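\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{stat}[1]{\medbreak\indent{\bf #1.\enspace}\slshape}{\par\medbreak}
\newcommand{\sect}[1]{\bigskip\centerline{#1}\medskip}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A_f}
\newcommand{\OO}{\mathcal O}\newcommand{\HH}{\mathfrak H}
\newcommand{\SL}{{\rm SL}}\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}\newcommand{\St}{{\rm St}}
\newcommand{\diag}{{\rm diag}}\newcommand{\vol}{{\rm vol}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Manin relations and $L$-values\\ of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yoshida calculated ratios of critical $L$-values of Hilbert modular forms over
two real quadratic fields from linear conditions on a $2$-cocycle. We give a
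finite and complete system of such conditions for every totally real field.
If the field has degree $n$ and discriminant $D$, the system is indexed by tuples
of integral vectors whose determinants have all conjugates bounded by
$\frac43D^{1/n}$. This bound is optimal up to an absolute constant. The solutions
determine all critical values up to periods, those on the edges included.
For $\Q(\sqrt5)$ and level one, three equations on a single vector suffice
in every even weight.
\end{abstract}

\bigskip

The periods $\int_0^{i\infty}\Omega(z)z^mdz$ of a cusp form $\Omega$ on $\SL(2,\Z)$
satisfy a two-term relation and a three-term relation. Shimura [Sh1] solved these
relations to find ratios of critical values. No further relation is needed to
describe the cohomology, and Manin [Man1] combined the two with Hecke operators
to treat every critical value of every eigenform.

Yoshida [Y] carried this calculation over to a real quadratic field $F$. Let
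$\epsilon$ be the fundamental unit, $V$ the tensor product of the symmetric powers
of degrees $l_1$ and $l_2$, and $P$ the upper triangular subgroup of
${\rm PSL}(2,\OO_F)$. His theorem states that, for $i=1,2$, the dimension of
$H^i(P,V)$ is $1$ if $l_1=l_2$ and $N(\epsilon)^{l_1}=1$, and is $0$ otherwise.
It follows that the class of the parabolic $2$-cocycle of a cusp form determines
its critical values, except for the two on the edges when $l_1=l_2$.
To find the cocycle, he derived linear constraints for $\Q(\sqrt5)$ and
$\Q(\sqrt{13})$, and checked by computer that they suffice for even $l_1,l_2\le20$.
A sufficient system for general weights and fields was left open, and fields of
higher degree were regarded as out of reach ([Y], \S8).

The purpose of this paper is to remove the restrictions on the field, the level and
the size of the weight, as well as the exception on the edges.
Let $F$ be a totally real field of degree $n$, with ring of integers $\OO$ and
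discriminant $D$. For $x\in F$, let $\|x\|$ be the largest absolute value of a
conjugate of $x$. For column vectors $v$, $w$, put $[v,w]=\det(v\ w)$.
A {\it $q$-symbol} is a tuple $\sigma=(v_0,\ldots,v_q)$ of nonzero vectors of $F^2$.
We call it {\it degenerate} if the $v_a$ lie on one line, and {\it $R$-reduced} if
$$
v_a\in\OO^2,\qquad \|[v_a,v_b]\|\le R\qquad\text{for all }a,b.
$$
Let $\Gamma$ be a subgroup of finite index of $\SL(2,\OO)$ and $M$ a $\Gamma$-module.
We consider $M$-valued functions $f$ on $R$-reduced $q$-symbols which vanish on
degenerate symbols and satisfy
\begin{equation}
f(\gamma\sigma)=\gamma f(\sigma)\quad(\gamma\in\Gamma),\qquad
\sum_{a=0}^{q+1}(-1)^af(v_0,\ldots,\widehat v_a,\ldots,v_{q+1})=0,
\tag{1}
\end{equation}
the latter for all $R$-reduced $(v_0,\ldots,v_{q+1})$. This is a finite system.
Let $H^q_R(\Gamma,M)$ be the group of solutions modulo coboundaries.
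Using all symbols, we obtain in the same way a group $H^q_\infty(\Gamma,M)$, the
cohomology of $\Gamma$ relative to the stabilizers of the cusps. Put
$$
R_0=\tfrac43D^{1/n}.
$$

\begin{stat}{Theorem A}
(1) If $R\ge R_0$, the restriction map $H^q_\infty(\Gamma,M)\to H^q_R(\Gamma,M)$
is an isomorphism for all $q$, $\Gamma$ and $M$.

(2) If $R\le\frac1{13}D^{1/n}$, it is not injective for $q=2n$,
$\Gamma=\SL(2,\OO)$, $M=\C$.

(3) There is a constant $c_n>0$, depending only on $n$, such that if
$R\le c_nD^{1/n}$, it is not injective for $q=n$, $M=\C$ and some congruence
subgroup $\Gamma$.
\end{stat}

For $F=\Q$ and $R=R_0$, the determinants allowed are $0$ and $\pm1$, as in Manin's
theory. In general no fundamental domain and no presentation of $\Gamma$ is needed.
For fixed $n$, the number of unknown vectors and of equations in (1) with $q=n$,
$R=R_0$ is at most a polynomial in $D$ times the index of $\Gamma$.

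Now let $k=(k_1,\ldots,k_n)$, where the $k_j\ge2$ have the same parity.
Put $l_j=k_j-2$, and let $V$ be the tensor product of the symmetric powers of
degrees $l_j$. We take $q=n$, $M=V$ and $R\ge R_0$.

\begin{stat}{Theorem B}
(1) A cusp form $\Omega$ of weight $k$ on a congruence subgroup defines a solution
$f_\Omega$ of the system (1). For every critical point $m+1$, the edges included,
there is an explicit linear form $\ell_m$ on $H^n_R(\Gamma,V)$ such that
$\ell_m(f_\Omega)$ is a power of $i$ times the completed $L$-value
$\Lambda(m+1,\Omega)$.

(2) Consider a newform of weight $k$ and arbitrary level. For each of the $2^n$
signs, the normalized critical values of that sign of the newform and its twists
are determined, up to one common nonzero factor, by the systems (1) and the Hecke
eigenvalue equations. Each ratio is obtained by a finite calculation in linear
algebra.
\end{stat}

The precise statements are Proposition 3.1 and Theorem 3.2. No assumption is made on
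the class number or on the signs of the units.

For $F=\Q(\sqrt5)$, the main example of [Y], we obtain a much smaller system.
Let $\epsilon=(1+\sqrt5)/2$ and put
$$
\delta=\mat{-1}001,\quad \nu=\mat\epsilon001,\quad \iota=\mat0110,\quad
\theta=\mat1{-1}10,\quad \beta=\mat1{-\epsilon}1{-1},
$$
$$
\alpha=\nu\iota,\qquad \Theta=1+\theta-\theta^2\nu^{-1}-\theta^2\nu^{-2}.
$$
Let $l_1$, $l_2$ be even and not both zero. For $r=0,1$, let $V_r$ be the space $V$
on which $g\in\PGL(2,\OO)$ acts by $N(\det g)^r\rho(g)$, with $\rho$ as in \S2.1. Put
\begin{align*}
Z_r&=\{A\in V_r\mid \delta A=A,\ \alpha A=A,\ (1+\alpha)(1+\beta)\Theta A=0\},\\
B_r&=\{(\nu-1)v\mid v\in V_r,\ \delta v=v,\ \iota v=-v,\ (1+\theta+\theta^2)v=0\}.
\end{align*}

\begin{stat}{Theorem C}
Let $F=\Q(\sqrt5)$ and $\Gamma=\SL(2,\OO)$. Then $Z_r/B_r$ is isomorphic to the
subspace of $H^2_\infty(\Gamma,V)$ on which $g\in\GL(2,\OO)$ acts by $N(\det g)^r$.
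We have
$$
\dim Z_r/B_r=\begin{cases}\dim S_k(\Gamma)+1&\text{if $l_1=l_2$ and $r=0$},\\
\dim S_k(\Gamma)&\text{otherwise.}\end{cases}
$$
For $m\equiv r\bmod2$, the form $\ell_m$ is $\pm2$ times the coordinate
$\lambda_m(A)$ of \S2.1, with a sign independent of $m$.
\end{stat}

This is the analogue, in all even weights, of Facts 1--4 of [Y], \S6. The third
equation of $Z_r$ takes the place of the constraint obtained there from $T(2)$.
The additional dimension is an Eisenstein class, which the Hecke operators separate
from the cusp forms.

Let us indicate what is taken from earlier work. The complex of all symbols is
essentially that of Lee and Szczarba [LS]. Generation of the $1$-symbols by those of
bounded determinant is due to Ash and Rudolph [AR] over Euclidean rings, and to
Gunnells [G], who used Minkowski's theorem, over number rings. Theorem A gives the
relations and all higher syzygies with a single bound. The algebraicity of the ratios
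in Theorem B is Shimura's theorem [Sh2]. Its proof by torus cycles and compactly
supported cohomology goes back to Manin [Man2], Harder [Ha] and Hida [Hi]; see also
[RT]. What Theorem B adds is that the calculation takes place in the explicit finite
system (1).

In section 1, we prove Theorem A, (1). In section 2, we attach cocycles to Hilbert
modular forms, and in section 3 we prove Theorem B. In section 4, we treat the
cohomology of $P$ and explain the exception on the edges in [Y]. In section 5, we
prove the rest of Theorem A. Section 6 contains the proof of Theorem C.
In section 7, we compare the method with others.

\bigskip

{\bf Notation.} The conjugates of $x\in F$ are $x^{(1)},\ldots,x^{(n)}$, and $N(x)$
is their product. We use the same superscripts for vectors and matrices. The lattice
$\OO^2\subset(\R^2)^n$ has covolume $D$. We denote by $F_+^\times$ and $E_+$ the
groups of totally positive elements and units. We put $G=\GL(2,F)$ and
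$G_+=\{g\in G\mid\det g\in F_+^\times\}$. The Steinberg module $\St$ is the group of
divisors of degree $0$ on $\mathbf P^1(F)$. The upper half plane is $\HH$, and
$\mathbf e(\xi z)=\exp(2\pi i\sum_j\xi^{(j)}z_j)$.

\sect{\S1. Reduced symbols}

{\bf 1.1.} Fix $R>0$. For a norm $p$ on $\R^2$, put
$$
p^*(x)=R^{-1}\max\{|[x,y]|\mid p(y)\le1\}.
$$
Then $p^{**}=p$, the operation $*$ reverses inequalities, and
$|[x,y]|\le Rp^*(x)p(y)$. We call $p$ {\it self-dual} if $p^*=p$, and
{\it admissible} if $p^*\le p$, that is, if
\begin{equation}
|[x,y]|\le R\,p(x)p(y),\qquad x,y\in\R^2.
\tag{1.1}
\end{equation}
A convex combination of admissible norms is admissible, since
$\sum t_ap_a\ge\prod p_a^{t_a}$. We give the set of norms the topology of uniform
convergence on the unit circle.

The next lemma is modelled on Dress's retraction onto the injective hull of a metric
space [D]. Spaces of norms were studied from that point of view by Haettel [Hae].

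\begin{stat}{Lemma 1.1}
There is a continuous map $p\mapsto\hat p$ from admissible norms to self-dual norms
such that $\hat p\le p$.
\end{stat}
{\bf Proof.} Put $p_0=p$ and $p_{i+1}=(p_i+p_i^*)/2$. We have
$$
p_{i+1}(x)p_{i+1}(y)\ge\big(p_i(x)p_i^*(y)\,p_i^*(x)p_i(y)\big)^{1/2}
\ge R^{-1}|[x,y]|.
$$
Hence every $p_i$ is admissible, and $p_i^*\le p_{i+1}^*\le p_{i+1}\le p_i$.
Moreover $p_{i+1}-p_{i+1}^*\le(p_i-p_i^*)/2$. Therefore $p_i$ and $p_i^*$ have a
common limit $\hat p$, which is a norm, and $0\le p_i-\hat p\le2^{-i}p$.
Since $p_i$ depends continuously on $p$, so does $\hat p$. Dualizing
$p_i^*\le\hat p\le p_i$, we get $p_i^*\le\hat p^*\le p_i$. Hence $\hat p^*=\hat p$.

\medskip

The following inequality is known (see [BK], \S5). We include a short proof.

\begin{stat}{Lemma 1.2}
The unit ball $B$ of a self-dual norm $p$ has area at least $3R$.
\end{stat}
{\bf Proof.} Let $x(t)$ be a counterclockwise Lipschitz parametrization of
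$\partial B$. A tangent line supports $B$, so almost everywhere
$[x,\dot x]=\max_{y\in B}[y,\dot x]=Rp(\dot x)$. Thus the area
$\frac12\int[x,\dot x]dt$ is $R/2$ times the $p$-length of $\partial B$.
By continuity there are $x,y\in\partial B$ with $p(y-x)=1$. The hexagon with vertices
$x$, $y$, $y-x$, $-x$, $-y$, $x-y$ is inscribed in $\partial B$, and each side has
$p$-length $1$. Hence $\partial B$ has $p$-length at least $6$.

\medskip

{\bf 1.2.} Let $X_R$ be the simplicial complex with vertex set $\OO^2-\{0\}$ whose
simplices are the finite sets on which $\|[v,w]\|\le R$.

\begin{stat}{Theorem 1.3}
If $R\ge R_0$, then $X_R$ is contractible.
\end{stat}
{\bf Proof.} For an $n$-tuple $\mathbf p=(p_1,\ldots,p_n)$ of admissible norms, put
$$
S(\mathbf p)=\{v\in\OO^2-\{0\}\mid \hat p_j(v^{(j)})\le1,\ 1\le j\le n\}.
$$
By Lemma 1.2, the product of the unit balls of the $\hat p_j$ has volume at least
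$(3R)^n\ge2^{2n}D$. By Minkowski's theorem, the finite set $S(\mathbf p)$ is not
empty. By (1.1), it is a simplex of $X_R$. For the nonzero lattice vectors outside
$S(\mathbf p)$, the numbers $\max_j\hat p_j(v^{(j)})$ have a minimum greater than $1$.
Hence, by Lemma 1.1,
\begin{equation}
S(\mathbf p')\subset S(\mathbf p)\qquad\text{for $\mathbf p'$ close to $\mathbf p$}.
\tag{1.2}
\end{equation}

Let $L$ be a finite subcomplex of $X_R$. It suffices to show that the inclusion of
$L$ is null-homotopic. For each simplex $\sigma$ of $L$, choose an admissible
$\mathbf p_\sigma$ with $p_{\sigma,j}(v^{(j)})\le1$ for all $v\in\sigma$ and all $j$.
For this, take as unit ball the convex hull of the $\pm v^{(j)}$, adding a small pair
$\pm w$ if these vectors lie on a line.

Let $CL$ be the cone on the barycentric subdivision of $L$. Assign $\mathbf p_\sigma$
to the barycenter of $\sigma$ and any admissible tuple to the apex. Extending linearly,
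we get a continuous family $\mathbf p(x)$, $x\in CL$, of admissible tuples.
Suppose that $x\in L$ lies in the open simplex given by a chain
$\sigma_0\subset\cdots\subset\sigma_i$, and put $\sigma(x)=\sigma_0$. A vector of
$\sigma(x)$ has norms at most $1$ for each of
$\mathbf p_{\sigma_0},\ldots,\mathbf p_{\sigma_i}$. Since $\hat p\le p$, we obtain
$\sigma(x)\subset S(\mathbf p(x))$.

By (1.2) and compactness, we can subdivide $CL$ so finely that, as $y$ runs over any
one simplex, the sets $S(\mathbf p(y))$ lie in a single $S(\mathbf p(x))$. For each
vertex $y$ of this subdivision choose $g(y)\in S(\mathbf p(y))$, taking
$g(y)\in\sigma(y)$ if $y\in L$. Then $g$ is a simplicial map from $CL$ to $X_R$.
It sends each simplex of $L$ into itself. So $g|L$ is homotopic to the inclusion,
and it extends over the cone. This completes the proof.

\medskip

{\bf 1.3.} Let $C_q$ be the free abelian group on the $q$-symbols modulo the
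degenerate ones, with the usual boundary operator. Let $C_q(R)$ be the subgroup
generated by the $R$-reduced symbols. Then $H^q_\infty(\Gamma,M)$ and
$H^q_R(\Gamma,M)$ are the cohomology groups of ${\rm Hom}_\Gamma(C_*,M)$ and
${\rm Hom}_\Gamma(C_*(R),M)$. Note that $C_0=0$.

\medskip

{\bf Proof of Theorem A, (1).} The degenerate simplices form a subcomplex of $X_R$.
It is a disjoint union of full simplices, one for each point of $\mathbf P^1(F)$, and
$C_*(R)$ is the ordered chain complex of $X_R$ relative to it. By Theorem 1.3 and the
homology sequence of the pair,
\begin{equation}
\cdots\longrightarrow C_2(R)\longrightarrow C_1(R)\longrightarrow\St\longrightarrow0
\tag{1.3}
\end{equation}
is exact, where $(v,w)$ is sent to $(Fw)-(Fv)$. The same argument applies to $C_*$,
with the full simplex on $F^2-\{0\}$ in place of $X_R$. A nondegenerate symbol has
trivial stabilizer. Hence both complexes are free $\Z[\Gamma]$-resolutions of $\St$,
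and the inclusion is a homotopy equivalence. This proves the assertion, and also
\begin{equation}
H^q_\infty(\Gamma,M)={\rm Ext}^{q-1}_\Gamma(\St,M).
\tag{1.4}
\end{equation}

Let us count the nondegenerate $R$-reduced symbols modulo $\SL(2,\OO)$. There are at
most $(2R+1)^n$ integers with $\|x\|\le R$. Fix $a$, $b$ and $d=[v_a,v_b]\ne0$.
The matrix $(v_a\ v_b)$ is determined modulo $\SL(2,\OO)$ by its row module.
That module contains $d\OO^2$ and has two generators, so there are at most
$N(d)^4\le R^{4n}$ choices. Every other $v_c$ is determined by $[v_a,v_c]$ and
$[v_b,v_c]$. This gives the finiteness and the bound on the size stated in the
introduction.

\medskip

{\bf Remark 1.4.} Theorem 1.3 and (1.3) hold for every number field if
$R\ge\frac85|D|^{1/n}$. At a complex place we use norms on $\C^2$, and only Lemma 1.2
changes. A self-dual unit ball contains $x$, $y$ with $|[x,y]|=R$. Hence it contains
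$\{ax+by\mid|a|+|b|\le1\}$, which has volume $\pi^2R^2/6$. With $r_1$ real and $r_2$
complex places, Minkowski's theorem applies when
$(3R/4)^{r_1}(\pi^2R^2/24)^{r_2}\ge|D|$.

\sect{\S2. Hilbert modular forms}

{\bf 2.1.} Put $l_0=\max l_j$, $h_j=(l_0-l_j)/2$, $|h|=\sum h_j$ and
$a^h=\prod(a^{(j)})^{h_j}$. For $v={}^t(x,y)$, put
$v^l={}^t(x^l,x^{l-1}y,\ldots,y^l)$, and define $\rho_l$ by $\rho_l(g)v^l=(gv)^l$.
The group $G$ acts on $V=\bigotimes_j\C^{l_j+1}$ by
$$
\rho(g)=(\det g)^h\bigotimes_j\rho_{l_j}(g^{(j)}).
$$
The letter $m$ always denotes an integer with $h_j\le m\le l_0-h_j$ for all $j$.
These are the integers for which $m+1$ is critical. Let $\lambda_m$ be the coordinate
on $V$ which takes the value $\prod z_j^{m-h_j}$ at
$\bigotimes_j{}^t(z_j,1)^{l_j}$. Then
\begin{equation}
\lambda_m\circ\rho(\diag(a,d))=N(a)^mN(d)^{l_0-m}\lambda_m.
\tag{2.1}
\end{equation}

The group $G$ acts on $\HH^n$ by fractional linear transformations, with $z_j$
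replaced by $\bar z_j$ when $\det g^{(j)}<0$. It acts on $V$-valued differential forms
by $g\omega=\rho(g)(g^{-1})^*\omega$. For a cusp form $\Omega$ of weight $k$ on a
congruence subgroup $\Gamma$, the closed form
$$
\mathfrak d(\Omega)=\Omega(z)\bigotimes_j{}^t(z_j,1)^{l_j}\,dz_1\cdots dz_n
$$
is $\Gamma$-invariant. Let $S_k$ be the union of the spaces $S_k(\Gamma)$ of cusp
forms. We let $G_+$ act on $S_k$ by $\mathfrak d(g\Omega)=g\mathfrak d(\Omega)$.
Writing $\mathbf n(b)$ for the upper unipotent matrix with entry $b$, we have
\begin{equation}
(\diag(a,1)\Omega)(z)=a^hN(a)^{-1}\Omega(z/a),\qquad
(\mathbf n(b)\Omega)(z)=\Omega(z-b).
\tag{2.2}
\end{equation}

Choose representatives $g_s=\diag(a_s,1)$ for $s\in G/G_+\cong\{\pm1\}^n$.
We use the Eichler--Shimura isomorphism in the following form ([MS], [Ha]).

\begin{stat}{(H1)}
The map $\bigoplus_sS_k(g_s^{-1}\Gamma g_s)\to H^n(\Gamma,V)$ given by
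$(\Omega_s)\mapsto\sum g_s\mathfrak d(\Omega_s)$ is injective. If $l_0>0$, its image
is that of $H^n_c(\Gamma\backslash\HH^n,V)$, and $H^{n-1}(\Gamma,V)=0$.
\end{stat}

{\bf 2.2.} As in Voronoi's theory, we identify $z\in\HH$ with the positive quadratic
form $Q_z(x,y)=|x-zy|^2/\Im z$ of determinant $1$. We have
$Q_{gz}(gw)=|\det g|Q_z(w)$. A {\it horoball} is an $\SL(2,F)$-translate of a set
$\{\prod\Im z_j>T\}$. We put $\HH^*=\HH^n\cup\mathbf P^1(F)$, with the horoballs as
punctured neighborhoods of the cusps.

Let $\sigma=(v_0,\ldots,v_q)$ be a symbol and $t=(t_a)$ a point of the standard
simplex $\Delta^q$. If the $v_a$ with $t_a>0$ lie on a line, let $z_\sigma(t)$ be the
corresponding cusp. Otherwise define $z_\sigma(t)=(z_j)\in\HH^n$ by
\begin{equation}
Q_{z_j}(w)=d_j^{-1/2}\sum_at_a[v_a^{(j)},w]^2,\qquad
d_j=\sum_{a<b}t_at_b[v_a^{(j)},v_b^{(j)}]^2.
\tag{2.3}
\end{equation}
Here $d_j$ is the determinant of the form $\sum_at_a[v_a^{(j)},w]^2$.
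Writing $v_a^{(j)}={}^t(x_a,y_a)$, we have
\begin{equation}
z_j=\frac{\sum t_ax_ay_a+i\sqrt{d_j}}{\sum t_ay_a^2}.
\tag{2.4}
\end{equation}
The construction is compatible with faces, and $z_{g\sigma}=gz_\sigma$ for $g\in G$.

We call a smooth form $\omega$ {\it rapidly decreasing} if the following holds for
every $g\in\SL(2,F)$ and $C>1$. On the set $|\Re z_j|\le C$, $T/C\le\Im z_j\le CT$,
the coefficients of $g\omega$ and all their derivatives decrease faster than any power
of $T$ as $T\to\infty$. The forms $\mathfrak d(\Omega)$ have this property.

\begin{stat}{Lemma 2.1}
The map $z_\sigma:\Delta^q\to\HH^*$ is continuous. If $\omega$ is rapidly decreasing,
then $z_\sigma^*\omega$, extended by zero, is smooth on $\Delta^q$.
\end{stat}
{\bf Proof.} We may assume that $\sigma$ is nondegenerate. We work near a point which
is mapped to a cusp, and we may take this cusp to be $\infty$. Let $u$ be the sum of
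the $t_a$ for which $v_a$ has nonzero second coordinate. Near our point,
$d_j\asymp u$, $\sum t_ay_a^2\asymp u$ and $\sum t_ax_ay_a=O(u)$. By (2.4), $\Re z_j$
is bounded and $\Im z_j\asymp u^{-1/2}$. Each derivative of $z_j$ is bounded by a
power of $u^{-1}$. Both assertions follow.

\medskip

For a rapidly decreasing $q$-form $\omega$, we put
\begin{equation}
f_\omega(\sigma)=\int_{\Delta^q}z_\sigma^*\omega,\qquad
f_\Omega=f_{\mathfrak d(\Omega)}.
\tag{2.5}
\end{equation}
By Stokes' theorem, $f_{d\omega}$ is the coboundary of $f_\omega$. We have
$f_{g\omega}=gf_\omega$, where $(gf)(\sigma)=\rho(g)f(g^{-1}\sigma)$.
In particular $f_\Omega$ satisfies the system (1).

\begin{stat}{Proposition 2.2}
The map $\omega\mapsto f_\omega$ induces an isomorphism of
$H^q_c(\Gamma\backslash\HH^n,V)$ onto $H^q_\infty(\Gamma,V)$. The class corresponding
to $f_\Omega$ has the class of $\mathfrak d(\Omega)$ as its image in $H^n(\Gamma,V)$.
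\end{stat}
{\bf Proof.} Passing to a normal subgroup of finite index and taking invariants, we
may assume that $\Gamma$ is torsion free. Let $B$ be the union of a $\Gamma$-stable
family of small disjoint horoballs, one for each cusp, and put
$B^*=B\cup\mathbf P^1(F)$. Let $S_*$ denote singular chains which are smooth away from
the cusps. We have maps of complexes of free $\Z[\Gamma]$-modules
$$
C_*\longrightarrow S_*(\HH^*,B^*)\longleftarrow S_*(\HH^n,B),
$$
the first given by $\sigma\mapsto z_\sigma$. The second is an isomorphism on homology
by excision. Since $\HH^n$ and the horoballs are contractible, this homology is $\St$
in degree $1$ and vanishes in other degrees. The first map induces the identity of
$\St$. So both maps are homotopy equivalences over $\Z[\Gamma]$. The complex on the
right computes
$H^*(\Gamma\backslash\HH^n,\Gamma\backslash B;V)=H^*_c(\Gamma\backslash\HH^n,V)$.
Integration of forms vanishing on $B$ is compatible with both maps, so the first
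assertion follows from de Rham's theorem.

Let $\omega=\mathfrak d(\Omega)$. On the horoball at $\infty$, let $\xi$ be the vector
field of the flow $\phi_t(x+iy)=x+ie^ty$. Then $-\int_0^\infty\phi_t^*(i_\xi\omega)dt$
is a primitive of $\omega$ which decreases rapidly and is invariant under the
stabilizer of $\infty$. Do the same at every cusp and multiply by invariant cutoff
functions. We get an invariant, rapidly decreasing form $\eta$ such that
$\omega-d\eta$ has compact support modulo $\Gamma$. Since
$f_\omega-f_{\omega-d\eta}$ is the coboundary of $f_\eta$, the second assertion
follows.

\sect{\S3. Critical values}

{\bf 3.1.} Let $E$ be a subgroup of finite index of $E_+$ such that
$\mu_u=\diag(u,u^{-1})$ lies in $\Gamma$ for $u\in E$. Put $e_E=[E_+:E^2]$.
For $\Omega=\sum a(\xi)\mathbf e(\xi z)\in S_k(\Gamma)$, the function
$$
\Lambda(s,\Omega)=e_E^{-1}\int_{\R_+^n/E^2}\Omega(iy)\prod_jy_j^{s-h_j-1}dy_j
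$$
is entire. For large $\Re s$, it equals
\begin{equation}
\Gamma_k(s)\,e_E^{-1}\sum_{\xi\in F_+^\times/E^2}a(\xi)\xi^hN(\xi)^{-s},\qquad
\Gamma_k(s)=\prod_j(2\pi)^{h_j-s}\Gamma(s-h_j).
\tag{3.1}
\end{equation}
Up to a constant factor, it is the function $R(s,\Omega)$ of [Y], (2.5).

We now represent the domain of integration by reduced symbols. Put
$T=\{\tau\in\R_+^n\mid\prod\tau_j=1\}$, so that $T/E$ is a compact torus. Choose an
$E$-invariant triangulation of $T$, linear in the $\log\tau_j$, such that
$\tau_j/\tau_j'\le4/3$ for any two vertices $\tau$, $\tau'$ of a simplex. After a
barycentric subdivision, the vertices of the simplices are ordered compatibly with
faces and with $E$. By Minkowski's theorem, for each vertex $\tau$ there are nonzero
$a_\tau,b_\tau\in\OO$ with
$$
|a_\tau^{(j)}|\le D^{1/2n}\tau_j,\qquad |b_\tau^{(j)}|\le D^{1/2n}\tau_j^{-1}.
$$
Put $w^+_\tau={}^t(a_\tau,0)$ and $w^-_\tau={}^t(0,b_\tau)$. We make the choices so
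that $w^\pm_{u\tau}=\mu_uw^\pm_\tau$ for $u\in E$. Define
\begin{equation}
Z=\sum_{(\tau_1,\ldots,\tau_n)}\pm\sum_{i=1}^n(-1)^i
(w^-_{\tau_1},\ldots,w^-_{\tau_i},w^+_{\tau_i},\ldots,w^+_{\tau_n}).
\tag{3.2}
\end{equation}
Here $(\tau_1,\ldots,\tau_n)$ runs over the top simplices of $T$ modulo $E$, listed by
their vertices, and $\pm$ is the orientation. Every determinant in (3.2) has
$\|\cdot\|\le\frac43D^{1/n}$. Hence $Z\in C_n(R_0)$. We put
$$
\ell_m(f)=e_E^{-1}\lambda_m(f(Z)).
$$

\begin{stat}{Proposition 3.1}
Let $R\ge R_0$. The form $\ell_m$ vanishes on coboundaries, and so is defined on
$H^n_R(\Gamma,V)$. After replacing $Z$ by $-Z$ if necessary, we have
\begin{equation}
\ell_m(f_\omega)=e_E^{-1}\int_{(i\R_+)^n/E^2}\lambda_m(\omega)
\tag{3.3}
\end{equation}
for every invariant, rapidly decreasing $n$-form $\omega$. In particular,
$$
\ell_m(f_\Omega)=i^{n(m+1)-|h|}\Lambda(m+1,\Omega).
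$$
\end{stat}
{\bf Proof.} The chain $Z$ is the standard triangulation of $(T/E)\times[0,1]$, with
the vertices on the two ends labelled by $w^-_\tau$ and $w^+_\tau$. The ends consist
of degenerate symbols. Hence $\partial Z\in\sum_{u\in E}(\mu_u-1)C_{n-1}(R_0)$.
By (2.1), $\lambda_m$ is invariant under $\mu_u$. This proves the first assertion.

By (2.4), the maps $z_\sigma$ for the symbols of $Z$ and their translates fit together
to a map $T\times(0,1)\to(i\R_+)^n$. It carries the action of $u\in E$ to
multiplication by $u^2$. At $(\tau,t)$, the imaginary part of its $j$-th coordinate is
within a bounded factor of $\tau_j^2(t/(1-t))^{1/2}$. Interpolating the logarithms, we
see that the induced map $(T/E)\times(0,1)\to(i\R_+)^n/E^2$ is properly homotopic to a
homeomorphism. So it has degree $\pm1$, and we choose the sign of $Z$ to make the
degree $1$. Pull-back then preserves the integrals of compactly supported $n$-forms.
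Both sides of (3.3) converge absolutely, so (3.3) follows by dominated convergence.
The last formula is the case $\omega=\mathfrak d(\Omega)$.

\medskip

{\bf 3.2.} Let $\mathcal H$ be the direct limit of the $H^n_\infty(\Gamma,V)$ over the
congruence subgroups. It is a $G$-module with
$\mathcal H^\Gamma=H^n_\infty(\Gamma,V)$, and $\Omega\mapsto f_\Omega$ defines a
$G_+$-map $S_k\to\mathcal H$. By (3.3) and Proposition 2.2, $\ell_m$ is a linear form
on $\mathcal H$ which does not depend on our choices. For $a\in F^\times$, the matrix
$\diag(a,1)$ acts on $(i\R_+)^n$ by $y_j\mapsto|a^{(j)}|y_j$. Hence (2.1) gives
\begin{equation}
\ell_m(\diag(a,1)c)=N(a)^m\ell_m(c),\qquad c\in\mathcal H.
\tag{3.4}
\end{equation}

The action of $G$ can be calculated in the finite systems. A scalar matrix acts
trivially on $\St$, and so acts on $\mathcal H$ through $\rho$, by (1.4). It remains to
treat $g^{-1}$ for an integral matrix $g$. Let $c\in H^n_{R_0}(\Gamma,V)$, and put
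$R=R_0\|\det g\|$. By Theorem A, (1), there is a solution $f$ of the system (1) for
the bound $R$ whose restriction represents $c$. Finding $f$ is a finite linear problem.
If $\sigma$ is $R_0$-reduced, then $g\sigma$ is $R$-reduced. Therefore
\begin{equation}
\sigma\longmapsto\rho(g)^{-1}f(g\sigma)
\tag{3.5}
\end{equation}
represents $g^{-1}c$ in $H^n_{R_0}(\Gamma\cap g^{-1}\Gamma g,V)$.

\medskip

{\bf 3.3.} Let $\A$ be the ring of finite adeles of $F$ and $\widehat\OO$ the closure
of $\OO$ in it. For an ideal $\mathfrak n$, let $K$ be the group of matrices in
$\GL(2,\widehat\OO)$ whose second row is congruent to $(0,1)$ modulo $\mathfrak n$.
For a $G_+$-module $M$, put
$$
M(K)=\{\varphi:\GL(2,\A)/K\to M\mid\varphi(gx)=g\varphi(x),\ g\in G_+\}.
$$
Then $S_k(K)$ is the space of adelic cusp forms of weight $k$ and level $\mathfrak n$.
By Proposition 2.2, $\mathcal H(K)$ is the $n$-th compactly supported cohomology of
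$G_+\backslash(\HH^n\times\GL(2,\A))/K$ with coefficients in $V$.
A double coset $\sqcup_i\beta_iK$ acts by $\varphi\mapsto\sum_i\varphi(x\beta_i)$.
For $\mathfrak p\nmid\mathfrak n$, this gives the usual operators $T_{\mathfrak p}$ and
$S_{\mathfrak p}$. They commute with the action
$(s\varphi)(x)=g_s\varphi(g_s^{-1}x)$ of $G/G_+\cong F^\times/F_+^\times$ on
$\mathcal H(K)$.

Let $\mathcal Y\subset\A^\times$ be a set of representatives of the narrow ideal
classes. An element of $\mathcal H(K)$ is given by its values at $x=\diag(y,1)$,
$y\in\mathcal Y$. The value at $x$ is any vector fixed by $G_+\cap xKx^{-1}$.
This group is generated by a congruence subgroup of $\SL(2,\OO)$ and finitely many
further elements. Hence, by \S3.2, the space $\mathcal H(K)$ and the operators above
are obtained from the systems (1) by linear algebra over the Galois closure of $F$.

Let $\varphi\in S_k(K)$ be a newform of level $\mathfrak n$. Let
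$\mathcal E\subset\mathcal H(K)$ be the subspace on which all $T_{\mathfrak p}$ and
$S_{\mathfrak p}$, $\mathfrak p\nmid\mathfrak n$, act by the eigenvalues of $\varphi$.
Harder's description of the cohomology [Ha] and the strong multiplicity one theorem
[JS] give:

\begin{stat}{(H2)}
$\dim\mathcal E=2^n$.
\end{stat}

\noindent Thus one imposes eigenvalue equations until the dimension drops to $2^n$.

Let $W(x)$ be the coefficient of $\mathbf e(z)$ in $\varphi(x)$, and let
$\mathfrak D$ be the different of $F$. By (2.2), $W(\mathbf n(b)x)=\psi(b)W(x)$, where
$\psi$ is the character of $\A$ extending $b\mapsto\exp(-2\pi i\,{\rm Tr}\,b)$.
The Fourier coefficients of $\varphi$ are
$c(y\mathfrak D)=|y|^{-1}W(\diag(y,1))$. They vanish on nonintegral ideals.
Let $\chi$ be a character of finite order of $\A^\times/F_+^\times$, of conductor
$\mathfrak c$. We put
$$
\Lambda(s,\varphi,\chi)=D^s\Gamma_k(s)\sum_{(\mathfrak a,\mathfrak c)=1}
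\chi(\mathfrak a)c(\mathfrak a)N(\mathfrak a)^{-s}.
$$
Choose $b\in\A$ which generates $\mathfrak c^{-1}$ at the primes dividing
$\mathfrak c$ and is $0$ at the others. We give $\widehat\OO^\times$ measure $1$.
The Gauss sum $\mathfrak g(\chi)=\int_{y\mathfrak D=\OO}\chi(y)\psi(yb)d^\times y$ is
a nonzero algebraic number. For $c\in\mathcal H(K)$, put
$$
\mathcal L_{m,\chi}(c)=\int_{\mathcal Y\widehat\OO^\times}
\chi(y)|y|^m\ell_m\big(c(\diag(y,1)\mathbf n(b))\big)d^\times y.
$$
By (3.4), the integrand is a function on the narrow ray class group modulo
$\mathfrak c$. So the integral is a multiple of the sum over that finite group, and it
can be calculated by (3.2) and (3.5). The {\it sign} of $(m,\chi)$ is the character
$a\mapsto\chi(a)\,{\rm sgn}\,N(a)^m$ of $F^\times/F_+^\times$.

\begin{stat}{Theorem 3.2}
Let $\kappa$ be a character of $F^\times/F_+^\times$. The $\kappa$-eigenspace of
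$\mathcal E$ is a line. If $c$ spans it, there is a constant $C\ne0$ such that
$$
\mathcal L_{m,\chi}(c)=C\,i^{nm}\,\mathfrak g(\chi)\Lambda(m+1,\varphi,\chi)
$$
for all pairs $(m,\chi)$ of sign $\kappa$.
\end{stat}
{\bf Proof.} Let $[\varphi]\in\mathcal E$ be the image of $\varphi$. By (H1) and
Proposition 2.2, the $2^n$ classes $s[\varphi]$ are linearly independent. By (H2),
they span $\mathcal E$. Hence the $\kappa$-eigenspace is spanned by
$c=\sum_s\kappa(s)s[\varphi]$. By (3.4) and the substitution $y\mapsto a_sy$, we have
$\mathcal L_{m,\chi}\circ s=\kappa(s)\mathcal L_{m,\chi}$. Therefore
$\mathcal L_{m,\chi}(c)=2^n\mathcal L_{m,\chi}([\varphi])$.

Put $\Omega_y=\varphi(\diag(y,1)\mathbf n(b))$. By (2.2), its Fourier coefficients
satisfy
$$
a(\xi)\xi^hN(\xi)^{-1}=\psi(\xi yb)W(\diag(\xi y,1)).
$$
For large $\Re s$, (3.1) now gives
\begin{align*}
\int_{\mathcal Y\widehat\OO^\times}\chi(y)|y|^{s-1}\Lambda(s,\Omega_y)d^\times y
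&=\Gamma_k(s)\int_{\A^\times}\chi(y)\psi(yb)c(y\mathfrak D)|y|^sd^\times y\\
&=\mathfrak g(\chi)\Lambda(s,\varphi,\chi).
\end{align*}
In the last step we used that, for integral $\mathfrak a$, the integral of
$\chi(y)\psi(yb)$ over $y\mathfrak D=\mathfrak a$ is
$\chi(\mathfrak a)\mathfrak g(\chi)$ if $(\mathfrak a,\mathfrak c)=1$, and $0$
otherwise. The left-hand side is entire. Taking $s=m+1$ and using Proposition 3.1, we
obtain
$\mathcal L_{m,\chi}([\varphi])=i^{n(m+1)-|h|}\mathfrak g(\chi)\Lambda(m+1,\varphi,\chi)$.
This completes the proof, and with it that of Theorem B.

\sect{\S4. Cohomology of $P$}

In this section, $\Gamma=\SL(2,\OO)$. Put $d_V=1$ if $l_1=\cdots=l_n$ and
$N(u)^{l_0}=1$ for all units $u$. Otherwise put $d_V=0$. For $n=2$, the next
proposition contains the theorem of [Y] quoted in the introduction. It is a case of
Harder's calculation of the boundary cohomology [Ha].

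\begin{stat}{Proposition 4.1}
Let $P$ be the stabilizer in $\Gamma$ of a cusp. Then
$$
\dim H^i(P,V)=d_V\bigg(\binom{n-1}{i}+\binom{n-1}{i-n}\bigg).
$$
\end{stat}
{\bf Proof.} The unipotent subgroup $U$ of $P$ is a lattice in $\R^n$, and
$P/U\cong\OO^\times$. By van Est's theorem, $H^q(U,V)$ is the cohomology of the
abelian Lie algebra $\R^n$. Its $j$-th generator acts on the $j$-th factor of $V$ by a
single Jordan block. By the K\"unneth formula, $H^q(U,V)$ is the sum of the characters
$$
u\longmapsto\prod_{j\notin J}(u^{(j)})^{l_j}\prod_{j\in J}(u^{(j)})^{-l_j-2},
\qquad J\subset\{1,\ldots,n\},\quad|J|=q.
$$
By Dirichlet's theorem, such a character can be trivial only if all its exponents are
equal. So it is trivial exactly when $d_V=1$ and $q=0$ or $n$. A nontrivial character
of $\OO^\times$ has no cohomology, and $\dim H^p(\OO^\times,\C)=\binom{n-1}p$.
Hence the Hochschild--Serre spectral sequence degenerates, and the formula follows.

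\begin{stat}{Proposition 4.2}
Let $l_0>0$ and $R\ge R_0$. The kernel $\mathcal N$ of
$H^n_R(\Gamma,V)\to H^n(\Gamma,V)$ has dimension $d_Vh_F$, where $h_F$ is the class
number. Hence
$$
\dim H^n_R(\Gamma,V)=\sum_s\dim S_k(g_s^{-1}\Gamma g_s)+d_Vh_F.
$$
The form $\ell_m$ vanishes on $\mathcal N$ if $m\ne0,l_0$. If $d_V=1$, neither $\ell_0$
nor $\ell_{l_0}$ vanishes on $\mathcal N$.
\end{stat}
{\bf Proof.} By Theorem A, (1) and Proposition 2.2, we have the exact sequence
$$
H^{n-1}(\Gamma,V)\to\bigoplus_PH^{n-1}(P,V)\to H^n_R(\Gamma,V)\to H^n(\Gamma,V),
$$
where the sum is over the $h_F$ classes of cusps. The dimensions follow from (H1) and
Proposition 4.1.

Suppose that $d_V=1$. At the cusp $\infty$, the space $H^{n-1}(P,V)$ is spanned by
$$
\eta=v\,d\log(y_1/y_n)\cdots d\log(y_{n-1}/y_n),\qquad 0\ne v\in V^U,
$$
and similarly at the other cusps. Its image in $\mathcal N$ is the sum of the
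translates of $d(\phi\eta)$, where $\phi$ is a cutoff function on a small horoball.
If the horoballs are small enough, $(i\R_+)^n$ meets only those at $\infty$ and $0$.
On the line $V^U$, the only nonzero $\lambda_m$ is $\lambda_{l_0}$ for the cusp
$\infty$, and $\lambda_0$ for the cusp $0$. The remaining assertions follow from (3.3)
and Stokes' theorem.

\medskip

Thus the exception on the edges is unavoidable for classes in $H^n(\Gamma,V)$.
It disappears in $H^n_R(\Gamma,V)$, where the Hecke eigenvalues select the correct
lift.

\sect{\S5. The lower bound for $R$}

{\bf 5.1.} For $c>0$, let $\Xi(c)$ be the set of $z\in\HH^n$ such that
$\sum_jQ_{z_j}(w^{(j)})\le c$ for some nonzero $w\in\OO^2$. It is closed and stable
under $\SL(2,\OO)$. Siegel's mean value theorem for number fields ([W], \S3.4) states
that the average number of nonzero points of $g\OO^2$ in a ball $\mathcal B$ of
$(\R^2)^n$, over $g\in\SL(2,\R)^n/\SL(2,\OO)$, is $\vol(\mathcal B)/D$. Therefore
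\begin{equation}
\frac{\vol(\Gamma\backslash\Xi(c))}{\vol(\Gamma\backslash\HH^n)}
\le\frac{(\pi c)^n}{n!\,D}\le\frac{(\pi ec/n)^n}{D}.
\tag{5.1}
\end{equation}

\begin{stat}{Lemma 5.1}
If $\sigma$ is $R$-reduced, then
$z_\sigma(\Delta^q)\cap\HH^n\subset\Xi(\sqrt2\,nR)$.
\end{stat}
{\bf Proof.} In (2.3) we have $d_j\le R^2/2$. Hence
$\sum_at_aQ_{z_j}(v_a^{(j)})=2\sqrt{d_j}\le\sqrt2R$. Summing over $j$, we see that one
of the $v_a$ has the required property.

\medskip

{\bf Proof of Theorem A, (2).} Since $\sqrt2\pi e<13$, the complement of
$\Xi(\sqrt2nR)$ is a nonempty open set, by (5.1). Take an invariant $2n$-form $\omega$
supported in it, with compact support and nonzero integral modulo $\Gamma$.
By Proposition 2.2, the class of $f_\omega$ in $H^{2n}_\infty(\Gamma,\C)$ is not zero.
By Lemma 5.1, $f_\omega$ vanishes on all $R$-reduced symbols.

\medskip

{\bf 5.2. Proof of Theorem A, (3).} We use the covering argument by which Betti
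numbers are bounded in terms of volume (cf. [BGS]). All implied constants depend only
on $n$. We give $\HH^n$ the product of the hyperbolic metrics. The functions
$\log Q_{z_j}(w)$ are $1$-Lipschitz, and horoballs are convex.

Let $B$ be the union of an $\SL(2,\OO)$-stable family of horoballs, one for each cusp,
at mutual distances greater than $10$. Its complement is compact modulo $\SL(2,\OO)$.
Let $\Gamma$ be the principal congruence subgroup of level $3^a$. For large $a$, every
nontrivial element of $\Gamma$ moves every point outside $B$ by more than $10$.
Put $\mathcal M=\Gamma\backslash\HH^n$ and $\bar B=\Gamma\backslash B$.

Choose a maximal $1$-separated subset of the image of $\Xi(\sqrt2nR)-B$ in
$\mathcal M$, and let $N$ be its cardinality. The balls of radius $1/2$ around these
points are disjoint and lie in the image of $\Xi(\sqrt2enR)$. By (5.1),
$$
N\ll R^nD^{-1}\vol(\mathcal M).
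$$
Let $U$ be the union of the open balls of radius $1$ around the same points.
By Lemma 5.1, every $R$-reduced $z_\sigma$ lies over $U\cup\bar B$, apart from cusps.
By the proof of Proposition 2.2 and excision, the restriction map
$H^n_\infty(\Gamma,\C)\to H^n_R(\Gamma,\C)$ factors through
$$
H^n(U\cup\bar B,\bar B;\C)=H^n(U,U\cap\bar B;\C).
$$
A ball of radius $1$ meets at most one horoball. By convexity, our balls form a good
cover of $U$, and their intersections with $\bar B$ form a good cover of
$U\cap\bar B$. Each ball meets $O(1)$ others. Hence the restriction map has rank $O(N)$.

On the other hand,
$\dim H^n_\infty(\Gamma,\C)\ge\dim S_{(2,\ldots,2)}(\Gamma)$ by (H1) and
Proposition 2.2. By Savin's theorem [Sa],
$\dim S_{(2,\ldots,2)}(\Gamma)/\vol(\mathcal M)$ tends, as $a\to\infty$, to the formal
degree of the corresponding discrete series. This is a positive number depending only
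on $n$. So the restriction map is not injective if $R^n/D$ is small and $a$ is large.
This completes the proof.

\sect{\S6. The case $F=\Q(\sqrt5)$}

{\bf 6.1.} In this section $\OO=\Z[\epsilon]\subset\R$, and $x'$ is the conjugate of
$x$. Let $Y$ be the following simplicial complex. Its vertices are the cusps $a/c$,
written with coprime $a,c\in\OO$. Two cusps $a/c$ and $b/d$ are adjacent if $ad-bc$ is
a unit. The simplices are the finite sets of pairwise adjacent cusps.

\begin{stat}{Theorem 6.1}
The complex $Y$ is contractible.
\end{stat}

The simple connectivity of $Y$ corresponds to the presentation in [Y], Theorem A.1
(cf. [Hu]). Our proof is independent of that theorem. It uses a greedy expansion in
signed powers of $\epsilon$, of the kind studied by Frougny and Steiner [FS].

\begin{stat}{Lemma 6.2}
Let $\xi\in F-\OO$. Let $S\subset\xi+\OO$ contain all elements $\eta$ of this coset
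with $|N(\eta)|<1$, and none with $|N(\eta)|>1$. Call two elements of $S$ adjacent if
their difference is a unit. Then the complex of finite sets of pairwise adjacent
elements of $S$ is contractible.
\end{stat}
{\bf Proof.} The set $S$ is not empty, since $|N(a+b\epsilon)|\le3/4$ for rational
$a$, $b$ with $|a|,|b|\le1/2$. For $\eta\in S$, let $u=\pm\epsilon^k$ be the unit such
that $p=\eta/u$ satisfies $\epsilon/2<p\le\epsilon^2/2$. Put $\phi(\eta)=\eta-u$.
On this interval $|p-1|\le\epsilon^{-3}p$, as one checks at the endpoints.
Since $|pp'|\le1$, we obtain
\begin{equation}
|\phi(\eta)|\le\epsilon^{-3}|\eta|,\qquad
|N(\phi(\eta))|\le\epsilon^{-3}(1+p)<1.
\tag{6.1}
\end{equation}
Hence $\phi(\eta)\in S$.

Let $\eta-uw\in S$ be a neighbor of $\eta$ with $|\eta-uw|\le|\eta|$. Then
$0<w\le2p$, so $w=\epsilon^i$ with $i\le2$. If $i\le-3$, then $|p'|<2/\epsilon$ gives
$$
|N(p-w)|\ge(\epsilon/2-\epsilon^{-3})(\epsilon^3-2/\epsilon)>1,
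$$
a contradiction. So $|i|\le2$, and $w-1$ is zero or a unit. Thus our neighbor is equal
or adjacent to $\phi(\eta)$.

Now let $S_0\subset S$ be finite, and take $\eta\in S_0$ with $|\eta|$ maximal.
By what we have shown, a simplex of $S_0$ containing $\eta$ remains a simplex when
$\phi(\eta)$ is added. Hence the inclusion of the complex on $S_0$ is homotopic to the
simplicial map which replaces $\eta$ by $\phi(\eta)$. Fix a large integer $a$, and
repeat this step until all elements have absolute value at most $\epsilon^{1-a}/2$.
By (6.1), the process terminates. Each final element has the form
$$
\eta=\eta_0\pm\epsilon^{k_1}\pm\epsilon^{k_2}\pm\cdots,\qquad
\eta_0\in S_0,\quad k_{i+1}\le k_i-3,\quad k_i\ge-a.
$$
Therefore
$|\eta'|\le|\eta_0'|+\epsilon^a/(1-\epsilon^{-3})=|\eta_0'|+\epsilon^{a+2}/2$.

Let $x\in\OO$ be $\epsilon^a$ times the difference of two distinct final elements.
Then $|x|\le\epsilon$. Since $\epsilon^2<3$, we also have $|x'|<3$ for large $a$.
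Hence $|N(x)|\le4$. The primes $2$ and $3$ are inert, so $x$ is a unit or twice a unit.
In the latter case, $|x|\le\epsilon$ would force $|x'|\ge2\epsilon>3$. So $x$ is a
unit, and the final elements form a simplex. Thus the inclusion of every finite
subcomplex is null-homotopic. This completes the proof.

\medskip

{\bf Proof of Theorem 6.1.} Well-order the cusps $a/c$ so that $|N(c)|$ is
nondecreasing. The first cusp is $\infty$. By transfinite induction, it suffices to
show that the earlier neighbors of every other cusp span a contractible complex.
If $c$ is a unit, this complex is a cone with apex $\infty$. Otherwise choose $b$, $d$
with $ad-bc=1$. The neighbors of $a/c$ are the cusps $(ax+b)/(cx+d)$, $x\in\OO$.
Two of them are adjacent exactly when the two values of $x$ differ by a unit. Since
$N(cx+d)=N(c)N(x+d/c)$, Lemma 6.2 applies with $\xi=d/c$.

\medskip

{\bf 6.2.} Put $G_0=\PGL(2,\OO)$ and $\Sigma=(1+\alpha)(1+\beta)$, with the notation
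of the introduction. By Shapiro's lemma, the next proposition applies to all levels.

\begin{stat}{Proposition 6.3}
Let $M$ be a $\Q[G_0]$-module. Then ${\rm Ext}^1_{G_0}(\St,M)$ is the space of pairs
$(A,B)\in M^2$ satisfying
$$
\delta A=\alpha A=A,\qquad\theta B=-\iota B=B,\qquad\Sigma(2B+\Theta A)=0,
$$
modulo the pairs $((\nu-1)v,(1+\theta+\theta^2)v)$ with $\delta v=-\iota v=v$.
\end{stat}
{\bf Proof.} Let $Y_q$ be the space of oriented rational $q$-chains of $Y$.
By Theorem 6.1, $Y_3\to Y_2\to Y_1\to\St\otimes\Q\to0$ is exact. The group $G_0$ is
transitive on edges, and $\{0,\infty\}$ has stabilizer
$\langle\delta,\nu,\iota\rangle$. The common neighbors of $0$ and $\infty$ are the
units. So $G_0$ is transitive on triangles, and $\{0,\infty,1\}$ has stabilizer
$\langle\theta,\iota\rangle\cong S_3$. The set $\{0,\infty,1,u\}$ is a simplex exactly
when $u$ and $1-u$ are units. Taking norms, we find that $u$ is then a root of
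$X^2-3X+1$ or $X^2\pm X-1$. These six numbers form the $S_3$-orbit of $\epsilon$.
So $G_0$ is transitive on tetrahedra.

Let $\mathcal P$ be the $\Q[G_0]$-module with a generator $\mathbf x$ and relations
$\delta\mathbf x=-\iota\mathbf x=\mathbf x$. It is projective, because
$\langle\delta,\iota\rangle$ is finite. Let $\mathcal P'$ have a generator $\mathbf a$
and relations $\delta\mathbf a=\alpha\mathbf a=\mathbf a$. The maps
$\mathbf a\mapsto(\nu-1)\mathbf x$ and $\mathbf x\mapsto(0,\infty)$ give an exact
sequence
$$
0\longrightarrow\mathcal P'\longrightarrow\mathcal P\longrightarrow Y_1
\longrightarrow0.
$$
Indeed, it is induced from the sequence for $\langle\delta,\nu,\iota\rangle$ given by
multiplication by $\nu-1$ on $\Q[\nu,\nu^{-1}]$. The module $Y_2$ has the generator
$\mathbf b=(0,\infty,1)$ and relations $\theta\mathbf b=-\iota\mathbf b=\mathbf b$.
Its boundary map lifts to $\mathbf b\mapsto(1+\theta+\theta^2)\mathbf x$.
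We obtain a map $\pi:\mathcal P'\oplus Y_2\to\mathcal P$ whose image $J$ is the kernel
of $\mathcal P\to\St\otimes\Q$. The kernel of $\pi$ projects isomorphically onto the
$2$-cycles of $Y$, that is, onto $\partial Y_3$.

The group $\{1,\alpha,\beta,\alpha\beta\}$ acts on $\{0,\infty,1,\epsilon\}$ as the
Klein four-group. It preserves the orientation and is transitive on the faces.
Hence the boundary of this tetrahedron is $\pm\Sigma\mathbf b$, which therefore
generates $\partial Y_3$. A direct calculation gives
$$
\alpha=\nu\iota,\qquad\beta=\theta\,\delta\nu\iota\,\theta^{-1},\qquad
\alpha\beta=\theta^2\nu^{-2}\iota\,\theta^{-2}.
$$
We have $2\Sigma=\Sigma(1+g)$ for $g=\alpha,\beta,\alpha\beta$. It follows that
$$
2\Sigma\mathbf x=\Sigma(1-\nu)\mathbf x,\quad
2\Sigma\theta\mathbf x=\Sigma\theta(1-\nu)\mathbf x,\quad
2\Sigma\theta^2\mathbf x=\Sigma\theta^2(1-\nu^{-2})\mathbf x.
$$
Adding these, we get $\pi(\Sigma(2\mathbf b+\Theta\mathbf a))=0$. So
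$\Sigma(2\mathbf b+\Theta\mathbf a)$ generates ${\rm Ker}\,\pi$. The assertion follows,
since ${\rm Ext}^1_{G_0}(\St,M)$ is the cokernel of
${\rm Hom}_{G_0}(\mathcal P,M)\to{\rm Hom}_{G_0}(J,M)$.

\medskip

{\bf 6.3. Proof of Theorem C.} By (1.4), ${\rm Ext}^1_{G_0}(\St,V_r)$ is the
eigenspace in the statement. We first show that $B$ can be made zero in
Proposition 6.3. That is, we show that $1+\theta+\theta^2$ maps
$\{v\mid\delta v=-\iota v=v\}$ onto $\{B\mid\theta B=-\iota B=B\}$.
If it does not, there is a nonzero linear form $\lambda$ on $V_r$ with
$$
\lambda\theta=\lambda,\qquad\lambda\iota=-\lambda,\qquad\lambda(1-\iota)(1+\delta)=0.
$$
Then $\lambda\delta=-\lambda$. So $\lambda$ is fixed by $\theta$ and $\delta\iota$,
which generate ${\rm PSL}(2,\Z)$. Since $l_0$ is even, the action of $\PGL(2,\Z)$ on
$V_r$ extends to an algebraic representation of $\PGL(2,\C)$. In this group
${\rm PSL}(2,\Z)$ is Zariski dense. Hence $\lambda\delta=\lambda$, a contradiction.
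Therefore ${\rm Ext}^1_{G_0}(\St,V_r)=Z_r/B_r$.

The units of $F$ have all four signs, so we may take $g_s\in\GL(2,\OO)$. By (H1), each
character of $G_0/{\rm PSL}(2,\OO)$ occurs in $H^2_\infty(\Gamma,V)/\mathcal N$ with
multiplicity $\dim S_k(\Gamma)$. By Proposition 4.2, $\mathcal N=0$ if $l_1\ne l_2$.
If $l_1=l_2$, then $\mathcal N$ is a line on which $\ell_0\ne0$, and $G_0$ acts
trivially on it by (3.4). This proves the dimension formula.

Finally, view a class as an extension of $\St$ by $V$, and let $\tilde x$ be a lift of
$(\infty)-(0)$. Take $E=\langle\epsilon^2\rangle$ in \S3.1. Then $e_E=2$ and
$\mu_{\epsilon^2}=\nu^4$ in $G_0$. Taking consecutive intervals of $T$ in (3.2), we have
$\partial Z=\pm(\mu_{\epsilon^2}-1)(w^-_\tau,w^+_\tau)$ for a vertex $\tau$.
Hence the value of $\ell_m$ on the class is
$\pm\frac12\lambda_m((\nu^4-1)\tilde x)$, which does not depend on the lift.
For the class of $A$, we can choose $\tilde x$ so that $(\nu-1)\tilde x=A$.
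If $m\equiv r\bmod2$, then $\lambda_m$ is $\nu$-invariant on $V_r$ by (2.1).
So the value is $\pm2\lambda_m(A)$. This completes the proof.

\medskip

{\bf Remark 6.4.} For no other real quadratic field is the complex $Y$ acyclic.
The calculation of $u$ above shows that it has no tetrahedra. Its edge stabilizers are
virtually cyclic and its triangle stabilizers are finite. If it were acyclic,
$\St\otimes\Q$ would have projective dimension at most $1$. But
${\rm Ext}^3_\Gamma(\St,\C)=H^4_c(\Gamma\backslash\HH^2,\C)\ne0$.

\sect{\S7. A comparison with other methods}

(1) Shimura's Rankin--Selberg method [Sh2] also gives ratios of critical values over
totally real fields. Choie [C] put it in the form of a generating function for fields
of narrow class number one. That method works with Fourier expansions. The present
one needs none, and Theorem A also applies to integral and torsion coefficients.

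(2) Explicit group cocycles in degree $n$, extending Yoshida's construction, were used
by Hirano [Hir] to study congruences between $L$-values. Our concern is the
complementary one of finding finitely many equations which characterize the cocycles.

(3) Finite complexes for the cohomology of $\Gamma$ are provided by the reduction
theories of Koecher [K] and Ash [A]. Hecke operators on them were treated by Gunnells
and Yasaki [GY] for real quadratic fields, and by McConnell and MacPherson [MM] in
general. These complexes are the output of a polyhedral computation, which is made
separately for each field. The resolution (1.3) is given by one inequality for all
fields. It may well be larger in a given case, and we make no claim about running times
in practice.

(4) Two questions remain. We have not determined the best constant between $1/13$ and
$4/3$ in Theorem A. Nor have we decided whether the constraint which Yoshida derives
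from $T(2)$ is equivalent, in every weight, to the third equation of $Z_r$.

\end{document}
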